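\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\tX}{\tilde{X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\title{Malgrange's Frobenius theorem on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

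\begin{document}

\begin{abstract}
Let $\sF$ be a holomorphic foliation of codimension one on a germ of a normal complex space, both non-singular outside a subset of codimension three. If the complement of this subset has first Betti number zero and the normal bundle of $\sF$ is topologically trivial, then $\sF$ has a holomorphic first integral. Nothing else is assumed about the singularities. If either topological hypothesis is dropped, there need not even be a meromorphic first integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Malgrange's singular Frobenius theorem~\cite{Mal76} says that a germ of a codimension one foliation on $\bC^n$ has a holomorphic first integral if its singular set has codimension at least three. The problem of extending this to singular ambient spaces was taken up by Cerveau and Lins Neto~\cite{CLN08} and by Spicer and Svaldi~\cite{SS22}, who solved it under restrictions on the analytic type of the singularity. We show that on spaces that are smooth in codimension two, topological hypotheses suffice.

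In the whole paper, $(X,x)$ is a germ of a normal complex space of dimension $n$, and $Z\subset X$ is an analytic subset of codimension at least three that contains the singular locus. We write $U=X\setminus Z$. Topological invariants of $U$ are those of its intersection with a sufficiently small ball around $x$.

\begin{thm}[Frobenius theorem on normal spaces]\label{thm-main}
Let $\sF$ be a non-singular holomorphic foliation of codimension one on $U$, with normal bundle $N_\sF$. Assume that $H^1(U,\bC)=0$ and that $c_1(N_\sF)=0$ in $H^2(U,\bZ)$. Then, after shrinking $X$, there exists a holomorphic function $f:X\to\bC$ such that $df$ has no zero on $U$ and defines $\sF$.
\end{thm}

Thus, if $H^1(U,\bZ)=H^2(U,\bZ)=0$, then Malgrange's theorem holds on $X$ for every foliation. The space $X$ need not be Cohen--Macaulay, $\bQ$-Gorenstein or log canonical, and its singularities need not be isolated.

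\begin{cor}\label{cor-main}
Assume that $\pi_1(U)$ is finite. Then a non-singular codimension one foliation $\sF$ on $U$ has a non-constant first integral in $\sO_{X,x}$ if and only if $c_1(N_\sF)$ is a torsion class.
\end{cor}

The fundamental group is finite, for instance, if $X$ is klt~\cite{Bra21} or an isolated complete intersection singularity of dimension at least three~\cite{Ham71}.

Both hypotheses of Theorem~\ref{thm-main} are needed, even for the existence of a meromorphic first integral. For the first one, take a linear foliation with dense leaves on an abelian surface and pull it back to an affine cone. For the second one, Section~\ref{sec-example} gives an example on the three-dimensional quadric cone, where $U$ is simply connected.

Malgrange starts from a \emph{Godbillon--Vey series} of $\sF$. This is a formal power series $\omega=\sum_{k\geq0}\omega_kt^k$ with holomorphic $1$-forms as coefficients, such that $\omega_0$ generates $N_\sF^*$ and
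\begin{equation}\label{eq-gv}
d\omega=\omega\wedge\partial_t\omega .
\end{equation}
Here and below, $d$ acts on the coefficients and treats $t$ as a constant. Let $\sG$ be the sheaf of series $g=\sum_{k\geq1}b_kt^k$ with holomorphic coefficients and invertible $b_1$. It is a sheaf of groups under composition, and it acts on Godbillon--Vey series from the right by
\begin{equation}\label{eq-action}
\omega\cdot g=\frac{\omega\circ g+dg}{\partial_tg}.
\end{equation}
In our generality, the groups containing the obstructions to the existence of such a series on $U$ are non-zero. We therefore work with the torsor of all local series and extend it to a resolution, for which we fix the following notation.

\begin{notation}\label{not-res}
If $x\notin Z$, the results above follow from the classical Frobenius theorem, so we assume that $x\in Z$. Let $\pi:\tX\to X$ be a resolution, obtained by finitely many blow-ups with centres over $Z$, such that $E=\pi^{-1}(Z)_{\mathrm{red}}$ is a simple normal crossings divisor and $C=\pi^{-1}(x)_{\mathrm{red}}$ is a union of components of $E$. The fibre $C$ is projective and connected. Let $\sI\subset\sO_{\tX}$ be its ideal, and write $\sV=\Omega^1_{\tX}(\log E)$. We fix an effective divisor $A$ with support $E$ such that $\sO_{\tX}(-A)$ is $\pi$-ample, and we identify $U$ with $\tX\setminus E$.
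\end{notation}

\begin{prop}[Extension of Godbillon--Vey series]\label{prop-ext}
Let $\sF$ be a non-singular codimension one foliation on $U$ with $c_1(N_\sF)=0$. Then there exist an open cover $\tX=\bigcup W_\alpha$, Godbillon--Vey series $\omega^\alpha$ of $\sF$ on $W_\alpha\setminus E$, and sections $g_{\alpha\beta}\in\sG(W_\alpha\cap W_\beta)$ such that
\begin{enumerate}
\item\label{it-glue} $\omega^\beta=\omega^\alpha\cdot g_{\alpha\beta}$, and
\item\label{it-log} every coefficient of $\omega^\alpha$ extends to a section of $\sV$ over $W_\alpha$.
\end{enumerate}
If $H^1(C,\sO_C)=0$, we can arrange in addition that
\begin{enumerate}
\setcounter{enumi}{2}
\item\label{it-norm} $g_{\alpha\beta}\equiv t$ modulo $\sI$.
\end{enumerate}
\end{prop}

\subsection*{Previous results}
The main theorem of~\cite{CLN08} concerns foliations defined by a global $1$-form. Its hypotheses include that $H^1(\sO)$ of the smooth locus vanishes and that every $1$-form on the smooth locus comes from an ambient manifold. It applies to all foliations with singular set of codimension at least three on complete intersections that are smooth in codimension three. The same paper shows by an example that holomorphic first integrals need not exist on the three-dimensional quadric cone. Spicer and Svaldi~\cite{SS22} treat $\bQ$-factorial isolated klt threefold singularities, using the minimal model program for foliations. First integrals on singular germs are also studied in~\cite{LS26}, in terms of closed leaves and of formal first integrals.

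Extension of global $1$-forms across a singular locus of codimension three is due to Steenbrink and van Straten~\cite{SvS85} and to Flenner~\cite{Fle88}. Lemma~\ref{lem-poles} below is a version for cochains. It bounds the poles by Bogomolov--Sommese vanishing, as in~\cite{GK14,Gra21}, and excludes essential singularities by the coherence argument of~\cite[Sect.~2]{Jor14}. The convergence step relies on Mattei and Moussu~\cite{MM80}, and the example in Section~\ref{sec-example} is built from a plane foliation of Suzuki~\cite{Suz78}. We do not treat foliations of higher codimension, or spaces that are singular in codimension two.

\section{Extension of Godbillon--Vey series}

We need two lemmas. The first will extend the transition functions $g_{\alpha\beta}$ across $E$, and the second will extend the forms.

\begin{lem}\label{lem-local-cohomology}
Let $\sL$ be a line bundle on $\tX$ with $c_1(\sL)=0$. Then the restriction map $H^i(\tX,\sL)\to H^i(U,\sL)$ is bijective for $i=1$ and injective for $i=2$.
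\end{lem}

\begin{proof}
It suffices to show that the local cohomology sheaves $\mathscr{H}^i_Z(R\pi_*\sL)$ vanish for $i\leq2$. This is local on $X$, so we may assume that $X$ is closed in a polydisc $B\subset\bC^M$.

The bundle $\sL^{-1}$ is $\pi$-nef. The relative Kawamata--Viehweg theorem~\cite[\S3]{Nak87} gives $R^j\pi_*(\Omega^n_{\tX}\otimes\sL^{-1})=0$ for $j>0$. By relative duality~\cite{RRV71},
\[
R\pi_*\sL\cong R\mathscr{H}\!om_{\sO_B}\bigl(\pi_*(\Omega^n_{\tX}\otimes\sL^{-1}),\sO_B\bigr)[M-n].
\]
Hence $R\pi_*\sL$ is locally represented by a bounded complex of free $\sO_B$-modules in degrees $\geq n-M$. The codimension of $Z$ in $B$ is at least $M-n+3$, so Scheja's theorem~\cite{Sch61} gives $\mathscr{H}^j_Z(\sO_B)=0$ for $j<M-n+3$. The assertion follows from the hypercohomology spectral sequence.
\end{proof}

\begin{lem}\label{lem-poles}
Let $\sL$ be a line bundle on $\tX$ with $c_1(\sL)=0$, and let $\tX=\bigcup W_\alpha$ be an open cover. Let $\sigma_\alpha\in\Gamma(W_\alpha\setminus E,\sV\otimes\sL)$ be sections such that each $\sigma_\beta-\sigma_\alpha$ extends to a section of $\sV\otimes\sL$ over $W_\alpha\cap W_\beta$. Then each $\sigma_\alpha$ extends to a section of $\sV\otimes\sL$ over $W_\alpha$.
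\end{lem}

\begin{proof}
We may replace $X$ by a small connected Stein neighbourhood of an arbitrary point.

We first show that the $\sigma_\alpha$ are meromorphic. The coherent sheaf $R^1\pi_*(\sV\otimes\sL)$ is supported on $Z$, so it is annihilated by a function $h\neq0$. Thus there are sections $\tau_\alpha\in\Gamma(W_\alpha,\sV\otimes\sL)$ such that the $h\sigma_\alpha-\tau_\alpha$ glue to a section over $U$. As $X$ is normal, this is a section of the reflexive hull of $\pi_*(\sV\otimes\sL)$. A second function $h'\neq0$ multiplies it into $\pi_*(\sV\otimes\sL)$. Hence all $hh'\sigma_\alpha$ are holomorphic.

Since the polar parts of the $\sigma_\alpha$ agree on overlaps, their pole divisors glue to an effective divisor $D=\sum d_iE_i$, where the $E_i$ are the components of $E$. After shrinking $X$, the $d_i$ are bounded. Suppose that $D\neq0$. Write $A=\sum a_iE_i$, and choose an index $i$ for which $c=d_i/a_i$ is maximal. Then $c>0$, and $cA-D$ is effective and does not contain $E_i$. The leading terms of the $\sigma_\alpha$ define a non-zero section of $\sV\otimes\sL(D)|_{E_i}$.

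Let $\Phi$ be a connected component of a general fibre of $E_i\to\pi(E_i)$. It is a projective manifold of dimension at least $(n-1)-(n-3)=2$. Its normal bundle in $E_i$ is trivial, and $\Delta=(E-E_i)|_\Phi$ is a simple normal crossings divisor. We obtain a non-zero map
\[
\sL^{-1}(-D)|_\Phi\longrightarrow\sV|_\Phi .
\]
The source is big, because it is numerically equivalent to the sum of the ample class $-cA|_\Phi$ and the effective class $(cA-D)|_\Phi$. The residue sequence and the conormal sequence filter the target with quotients $\sO_\Phi$, $\Omega^1_\Phi(\log\Delta)$ and a trivial bundle. A big line bundle on $\Phi$ has no non-zero map to $\sO_\Phi$. It has none to $\Omega^1_\Phi(\log\Delta)$ either, since invertible subsheaves of the latter have Iitaka dimension at most one by the Bogomolov--Sommese theorem~\cite[Cor.~6.9]{EV92}. This contradiction shows that $D=0$.
\end{proof}

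\begin{proof}[Proof of Proposition~\ref{prop-ext}]
The proof has four steps.

\medskip
\textsl{Step 1: a torsor on $U$.}
Let $u$ be a local submersion on $U$ that defines $\sF$. For $g\in\sG$, the series $\omega=du\cdot g$ equals $dF/\partial_tF$, where $F=u+g$. Applying $d$ and $\partial_t$ to the identity $dF=\partial_tF\,\omega$ shows that $\omega$ satisfies~\eqref{eq-gv}.

The orbit $du\cdot\sG$ does not depend on $u$. Indeed, any other choice $u'$ locally satisfies $u=\varphi(u')$ for a biholomorphism $\varphi$. The Taylor series $g=\varphi(u'+t)-u$ then lies in $\sG$, and $du\cdot g=du'$.

The action on this orbit is free. For if $du\cdot g=du$, then $du+dg=\partial_tg\,du$. This says that $b_1=1$ and $db_k=(k+1)b_{k+1}\,du$ for all $k\geq1$, so that $g=t$.

The local orbits therefore form a $\sG$-torsor $\sP$ on $U$, whose sections are Godbillon--Vey series. Let $\sG_k$ be the quotient of $\sG$ obtained by truncation modulo $t^{k+1}$, and let $\sP_k$ be the induced $\sG_k$-torsor. Then $\sP=\varprojlim\sP_k$. We have $\sG_1=\sO^*$, and $\sP_1$ is the sheaf of generators of $N_\sF^*$.

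\medskip
\textsl{Step 2: extension of the torsor.}
We construct a compatible system of $\sG_k$-torsors $\tilde\sP_k$ on $\tX$ that restricts to the system $(\sP_k)$ on $U$.

Since $c_1(N_\sF)=0$, the bundle $N_\sF^*$ is the exponential of a class in $H^1(U,\sO_U)$. By Lemma~\ref{lem-local-cohomology}, this class comes from $H^1(\tX,\sO_{\tX})$. Its exponential is a line bundle $\sN$ on $\tX$ with $\sN|_U\cong N_\sF^*$ and $c_1(\sN)=0$. Let $\tilde\sP_1$ be the sheaf of generators of $\sN$.

Suppose that $\tilde\sP_k$ has been constructed. The kernel of $\sG_{k+1}\to\sG_k$ consists of the series $t+bt^{k+1}$. It is isomorphic to the additive group $\sO$, and $\sG_k$ acts on it through a power of $b_1$. Its twist by $\tilde\sP_k$ is therefore a tensor power $\sL_k$ of $\sN$. We use the standard facts on lifting torsors along an extension with abelian kernel~\cite[Ch.~IV]{Gir71}. The obstruction to lifting $\tilde\sP_k$ to a $\sG_{k+1}$-torsor lies in $H^2(\tX,\sL_k)$. If it vanishes, then $H^1(\tX,\sL_k)$ acts simply transitively on the isomorphism classes of lifts. Both statements hold on $U$ as well, compatibly with restriction.

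The obstruction vanishes on $U$, where we have the lift $\sP_{k+1}$. By Lemma~\ref{lem-local-cohomology} it vanishes on $\tX$. By the same lemma, we can modify a lift so that its restriction to $U$ is isomorphic to $\sP_{k+1}$ as a lift of $\sP_k$. This defines $\tilde\sP_{k+1}$.

\medskip
\textsl{Step 3: local sections.}
Cover $\tX$ by Stein open sets $W_\alpha$ on which $\tilde\sP_1$ has a section $p^\alpha_1$. Since $H^1(W_\alpha,\sL_k)=0$, we can lift it successively to sections $p^\alpha_k\in\tilde\sP_k(W_\alpha)$. On $W_\alpha\setminus E$, the sequence $(p^\alpha_k)_k$ is a section $\omega^\alpha$ of $\sP$. On $W_\alpha\cap W_\beta$, the two sequences differ by a section $g_{\alpha\beta}$ of $\varprojlim\sG_k=\sG$. This proves Item~(\ref{it-glue}).

Assume that $H^1(C,\sO_C)=0$. Then $\sN|_C$ is trivial, being the exponential of a class in this group. Hence $\tilde\sP_1|_C$ has a global section $s_1$. As $H^1(C,\sL_k|_C)=0$ for all $k$, it lifts successively to global sections $s_k$ of $\tilde\sP_k|_C$. Choose the $W_\alpha$ so small that $p_1^\alpha$ can be taken to restrict to $s_1$. The lifts of $p^\alpha_k$ form a principal homogeneous space under $\Gamma(W_\alpha,\sL_k)$, which surjects onto $\Gamma(W_\alpha\cap C,\sL_k|_C)$. So we can choose every $p_k^\alpha$ to restrict to $s_k$. This gives Item~(\ref{it-norm}).

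\medskip
\textsl{Step 4: the poles are logarithmic.}
We show by induction on $k\geq0$ that all $\omega^\alpha_k$ are sections of $\sV$. Write $g_{\alpha\beta}=\sum b_jt^j$. Comparing coefficients in~\eqref{eq-action}, we see that
\[
\omega_k^\beta-b_1^{k-1}\omega_k^\alpha
\]
is a linear combination of the forms $\omega_j^\alpha$ with $j<k$ and of finitely many $db_j$, with coefficients that are holomorphic on $W_\alpha\cap W_\beta$. By induction it is a section of $\sV$. The functions $b_1^{k-1}$ are transition functions of a power of $\sN$. Lemma~\ref{lem-poles}, applied to this power, completes the induction and proves Item~(\ref{it-log}).
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}

From now on only the germ of $\tX$ along $C$ matters. We denote by $E_i$ the finitely many components of the germ of $E$ along $C$, so that each $E_i\cap C$ is non-empty and connected.

For every neighbourhood $X'$ of $x$, the map $H^1(\pi^{-1}(X'),\bC)\to H^1(X'\setminus Z,\bC)$ is injective. Passing to the limit, the hypothesis on $U$ gives $H^1(C,\bC)=0$. Since $C$ is a projective variety with simple normal crossings, the map $H^1(C,\bC)\to H^1(C,\sO_C)$ is surjective~\cite{DB81}. Thus
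\begin{equation}\label{eq-h1}
H^1(C,\bC)=0\qquad\text{and}\qquad H^1(C,\sO_C)=0 .
\end{equation}

\begin{lem}\label{lem-negativity}
Let $D=\sum d_iE_i$ with $d_i\in\bC$. If $D\cdot\Gamma=0$ for every curve $\Gamma\subset C$, then $D=0$.
\end{lem}

\begin{proof}
The conditions are linear equations with integer coefficients. If they have a non-zero solution, they have a rational one with some $d_i>0$. Write $A=\sum a_iE_i$ and choose $i$ such that $c=d_i/a_i$ is maximal. Then $G=cA-D$ is effective and does not contain $E_i$. On $C$, the $\bQ$-divisor $-G$ is numerically equivalent to $-cA$, hence ample. It is therefore ample on all nearby fibres of $\pi$. But a general fibre of $E_i\to\pi(E_i)$ has positive dimension, and $G$ restricts to an effective divisor on it. This is a contradiction.
\end{proof}

\begin{lem}\label{lem-no-forms}
We have $H^0(C,\sV|_C)=0$.
\end{lem}

\begin{proof}
Let $\sigma$ be a section. Its residue along $E_i$ is a holomorphic function on the reduced, compact and connected space $E_i\cap C$, hence a constant $r_i$. Let $z_{i\alpha}$ be local equations of the $E_i$. Restricting the residue sequence to $C$, we find local holomorphic $1$-forms $\eta_\alpha$ on $\tX$ with
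\[
\sigma\equiv\sum_ir_i\,d\log z_{i\alpha}+\eta_\alpha\pmod{\sI\sV}.
\]
A holomorphic form that lies in $\sI\sV$ pulls back to zero on every component of $C$, as one checks at a general point. Hence the cocycle $\sum_ir_i\,d\log(z_{i\beta}/z_{i\alpha})$ becomes a coboundary on the normalization of any curve $\Gamma\subset C$. This means that $\sum_ir_iE_i\cdot\Gamma=0$. By Lemma~\ref{lem-negativity}, all $r_i$ vanish.

The $\eta_\alpha$ now define a holomorphic $1$-form on each component of $C$, and these forms agree on intersections of components. They are closed, because the components are projective manifolds. Locally on $C$ they thus have a common continuous primitive, which is unique up to a constant. Since $H^1(C,\bC)=0$, there is a global primitive. It is holomorphic on each component, hence constant. So $\sigma$ vanishes at the general point of every component of $C$, and therefore $\sigma=0$.
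\end{proof}

By~\eqref{eq-h1}, we can choose series $\omega^\alpha$ that satisfy all three items of Proposition~\ref{prop-ext}. We have $d\sI\subset\sI\sV$, so~\eqref{eq-action} and Item~(\ref{it-norm}) show that $\omega^\beta_k\equiv\omega^\alpha_k$ modulo $\sI\sV$. For each $k$, the forms $\omega_k^\alpha$ thus define a global section of $\sV|_C$. Lemma~\ref{lem-no-forms} gives
\begin{equation}\label{eq-small}
\omega^\alpha_k\in\Gamma(W_\alpha,\sI\sV)\qquad\text{for all }\alpha\text{ and all }k\geq0 .
\end{equation}

\medskip
\textsl{A formal first integral.}
Let $\hat\sO=\varprojlim\sO_{\tX}/\sI^m$ be the completion along $C$.

\begin{claim}\label{claim-formal}
On $W_\alpha\cap C$ there is a unique series $F^\alpha\in\hat\sO[[t]]$ with
\[
F^\alpha\equiv t\pmod{\sI}\qquad\text{and}\qquad dF^\alpha=\partial_tF^\alpha\,\omega^\alpha .
\]
Uniqueness also holds on every open subset.
\end{claim}

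\begin{proof}[Proof of Claim~\ref{claim-formal}]
It suffices to prove existence and uniqueness on small polydiscs centred at points of $C$. Write $\omega=\omega^\alpha$. Choose coordinates with $E=\{z_1\cdots z_r=0\}$ and $C=\{z_1\cdots z_s=0\}$, where $1\leq s\leq r$, and put $\xi=\sum_{j\leq s}z_j\,\partial/\partial z_j$. This vector field multiplies each monomial in $\sI$ by a positive integer. It therefore acts bijectively on the sections of $\sI^m$ over the polydisc, for every $m\geq1$. The Lie derivative $L_\xi$ annihilates the standard frame of $\sV$, so it acts bijectively on the sections of $\sI^m\sV$.

Suppose that two solutions differ by $G\in\sI^m\hat\sO[[t]]$ with $m\geq1$. By~\eqref{eq-small}, the series $dG=\partial_tG\,\omega$ vanishes modulo $\sI^{m+1}\sV$. Then $\xi(G)$ vanishes modulo $\sI^{m+1}$, and so does $G$. This proves uniqueness.

For existence, suppose that $F\equiv t$ modulo $\sI$ is a series with holomorphic coefficients whose error $R=dF-\partial_tF\,\omega$ lies in $\sI^m\sV[[t]]$. For $m=1$ we can take $F=t$. Using~\eqref{eq-gv} and $d\partial_tF=\partial_tR+\partial_t^2F\,\omega+\partial_tF\,\partial_t\omega$, we find
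\[
dR=-d\partial_tF\wedge\omega-\partial_tF\,\omega\wedge\partial_t\omega=-\partial_tR\wedge\omega\in\sI^{m+1}\Omega^2_{\tX}(\log E)[[t]].
\]
Define $G\in\sI^m[[t]]$ by $\xi(G)=\iota_\xi R$. By Cartan's formula, $L_\xi(R-dG)=\iota_\xi dR$. Hence $R-dG$ lies in $\sI^{m+1}\sV[[t]]$. So does $R-dG+\partial_tG\,\omega$, which is the error of $F-G$. Iterating this correction gives a solution in $\hat\sO[[t]]$.
\end{proof}

By~\eqref{eq-action} and Item~(\ref{it-norm}), the series $F^\alpha\circ g_{\alpha\beta}$ has the two properties that characterize $F^\beta$. So the two are equal. As $g_{\alpha\beta}$ has no constant term, the constant terms of the $F^\alpha$ glue to a section $f\in\Gamma(C,\hat\sO)$ that vanishes on $C$. It satisfies
\begin{equation}\label{eq-df}
df=u_\alpha\,\omega_0^\alpha
\end{equation}
for units $u_\alpha$ of $\hat\sO$, namely $u_\alpha=\partial_tF^\alpha|_{t=0}$.

\medskip
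\textsl{Convergence.}
We use the following result of Mattei and Moussu~\cite[Thm.~A and the factorization theorem]{MM80}. If a germ of a singular holomorphic foliation of codimension one on $(\bC^n,0)$ has a non-constant formal first integral, then it has a non-constant holomorphic first integral $h$ with $h(0)=0$ such that every formal first integral lies in $\bC[[h]]$.

The forms $\omega_0^\alpha$ extend $\sF$ to a singular foliation on $\tX$. By~\eqref{eq-df}, the Taylor series of $f$ at a point $p\in C$ is a non-constant formal first integral. We can therefore write it as
\begin{equation}\label{eq-factor}
f=\ell_p(h_p),
\end{equation}
where $h_p$ is holomorphic near $p$ and $\ell_p$ is a formal power series in one variable, of finite order $m_p\geq1$. Since $f$ vanishes on $C$, so does $h_p$. Thus $\ell_p(h_p)$ is a section of $\hat\sO$ on a coordinate polydisc $B_p$ centred at $p$. A section of $\sO_{\tX}/\sI^m$ on such a polydisc is determined by its Taylor series at the centre. Hence~\eqref{eq-factor} holds in $\Gamma(B_p\cap C,\hat\sO)$.

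\begin{claim}\label{claim-order}
There is a point $p_0\in C$ with $m_{p_0}=1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{claim-order}]
On $B_p\cap C$, the section $f$ is a unit times $h_p^{m_p}$. The functions $h_p^{m_p}$ therefore define a divisor $D\geq C$ near $C$, and $f$ trivializes $\sO_{\tX}(-D)|_C$. Suppose that $m_p\geq2$ for all $p$. Then $h_p$ divides $df$, and by~\eqref{eq-df} it divides the germ of $\omega_0^\alpha$ at $p$. Since $\omega_0^\alpha$ has no zero outside $E$, the divisor $D$ is supported on $E$. This contradicts Lemma~\ref{lem-negativity}.
\end{proof}

Replace $f$ by $\ell_{p_0}^{-1}(f)$, and each $\ell_p$ by $\ell_{p_0}^{-1}\circ\ell_p$. Equation~\eqref{eq-df} remains valid with other units, and the Taylor series of $f$ now converges at $p_0$.

Let $q\in B_p\cap C$. The germ of $h_p$ at $q$ is non-constant and vanishes at $q$. On a suitably parametrized curve through $q$, it is a power of the parameter. By~\eqref{eq-factor}, the Taylor series of $f$ at $q$ thus converges if and only if $\ell_p$ converges. The set of points of $C$ where $f$ converges is therefore open and closed. As $C$ is connected, all $\ell_p$ converge.

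The functions $\ell_p(h_p)$ glue to a holomorphic function $f$ on a neighbourhood of $C$. By~\eqref{eq-df}, the germs of the $u_\alpha$ are meromorphic. Being formal units, they are holomorphic units. So $df$ has no zero outside $E$ and defines $\sF$ near $C$. Finally, $\pi$ is proper and $X$ is normal, so $f$ descends to a neighbourhood of $x$. \qed

\section{Proof of Corollary~\ref{cor-main}}

Suppose that $c_1(N_\sF)$ is torsion. By~\cite{GR58}, the universal cover $U'\to U$ extends to a finite Galois cover of normal germs $(X',x')\to(X,x)$. The complement of $U'$ has codimension at least three. Since $U'$ is simply connected, $H^1(U',\bC)$ vanishes and $H^2(U',\bZ)$ is torsion-free. Theorem~\ref{thm-main} therefore gives a non-constant first integral $f'$ of the pulled-back foliation with $f'(x')=0$. The product of its Galois conjugates is a non-constant first integral of $\sF$.

Conversely, let $f\in\sO_{X,x}$ be a non-constant first integral with $f(x)=0$. Every irreducible component of $\{f=0\}$ meets $U$ in a union of leaves, so two different components do not meet in $U$. On the other hand, Grothendieck's connectedness theorem~\cite[Exp.~XIII, Thm.~2.1]{SGA2} shows that the germ $\{f=0\}$ cannot be disconnected by removing an analytic subset of dimension at most $n-3$. Hence the divisor of $f$ is $mD$ for a prime divisor $D$. Near $x$, all critical points of $f|_U$ lie on $D$. The section $df$ of $N_\sF^*$ thus has divisor $(m-1)D$, and $N_\sF^{\otimes m}$ is trivial. \qed

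\section{An example on the quadric cone}\label{sec-example}

\begin{prop}
Let $X=\{z_1z_4=z_2z_3\}\subset(\bC^4,0)$. There is a non-singular codimension one foliation on $X\setminus\{0\}$ that has no non-constant meromorphic first integral at $0$.
\end{prop}

\begin{proof}
Let $S$ be the blow-up of the $(z_1,z_2)$-plane at the origin. Following Suzuki~\cite{Suz78}, consider the foliation on $S$ by the level sets of
\[
H=\frac{z_2}{z_1}\exp\Bigl(-\frac{z_2(1+z_2)}{z_1}\Bigr).
\]
In the charts $(z_1,s=z_2/z_1)$ and $(z_2,r=z_1/z_2)$, it is defined by
\[
(1-s-2s^2z_1)\,ds-s^3\,dz_1\qquad\text{and}\qquad(1+z_2-r)\,dr-r\,dz_2 ,
\]
respectively. Neither form has a zero on the exceptional curve.

Let $X^+\to X$ be the small resolution on which $[z_1:z_2]=[z_3:z_4]$ is a morphism to $\bP^1$, and let $\Gamma\cong\bP^1$ be its exceptional curve. The projection $X^+\to S$ is a submersion. The pull-back of the foliation is therefore non-singular near $\Gamma$, and it induces a non-singular foliation on $X\setminus\{0\}=X^+\setminus\Gamma$.

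Suppose that there is a non-constant meromorphic first integral. Near the point $s=1$ of $\Gamma$, the function $H$ is a submersion, so the first integral is a non-constant meromorphic function of $H$ there. Its restriction to $\Gamma$ is thus a non-constant rational function $R$, which factors through $H|_\Gamma=se^{-s}$ near $s=1$. The function $se^{-s}$ has a non-degenerate critical point at $s=1$. It is therefore invariant under a germ of an involution $\iota\neq\mathrm{id}$ fixing $1$. From $R\circ\iota=R$ we see that $\iota$ is an algebraic function. But
\[
\exp\bigl(\iota(s)-s\bigr)=\iota(s)/s ,
\]
and the exponential of a non-constant algebraic function is transcendental. So $\iota(s)-s$ is constant, and hence zero. This contradicts $\iota\neq\mathrm{id}$.
\end{proof}

\end{document}
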